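\documentclass[]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{cite}

\title{Barrow Holographic Vacuum with GO Cut-off -- Exact Solution, Complete Histories and a Sharp Bound on the Expansion Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Barrow holographic dark energy with the Granda--Oliveros cut-off, $\rho_\Lambda=3(\alpha H^2+\beta\dot H)^{1-\Delta/2}$, has been proposed as a dynamical vacuum with $\omega_\Lambda=-1$. The existing solution imposes this relation only at the present epoch. We impose it at all times, which fixes the interaction between the dark sectors, and solve the matter--vacuum system exactly for every $0<\Delta<2$. With separately conserved radiation, we prove that a history with positive densities at all scale factors exists if and only if either $\alpha=2\beta$, or $\alpha>2\beta$ and $\Delta>1/2$. All such histories obey a sharp lower bound on $H(z)$ that is independent of $\alpha$ and $\beta$. For standard recombination and $H_0\ge65$ km s$^{-1}$Mpc$^{-1}$, it gives $H(2.33)>246.9$ km s$^{-1}$Mpc$^{-1}$ over the whole Barrow range $0<\Delta\le1$, about four standard deviations above the Lyman-$\alpha$ measurement. The generalized second law places no upper limit on $\Delta$, even with interaction, and the final de Sitter state is a global attractor of maximum entropy.
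\end{abstract}

\section{Introduction}

Type Ia supernovae have shown that the expansion of the universe is speeding up \cite{sn}. A cosmological constant describes this well, but explains neither its own small size nor why it is comparable to the matter density today. Holographic models address these questions by tying the dark energy density to an infrared (IR) length $L$ and a horizon entropy $S$, through $\rho_\Lambda\propto S/L^4$ \cite{ckn,li}. A local choice of $L$ is the Ricci scale \cite{gao}. Granda and Oliveros (GO) generalized it to $L^{-2}\propto\alpha H^2+\beta\dot H$ \cite{go}, the Ricci scale being the case $\alpha=2\beta$. For a horizon of area $A$ roughened by quantum gravity, Barrow suggested the entropy \cite{barrow}
\begin{equation}
S_h=(A/A_0)^{1+\Delta/2},\qquad 0\le\Delta\le1,
\end{equation}
with $A_0$ the Planck area. It leads to Barrow holographic dark energy (BHDE), $\rho_\Lambda\propto L^{\Delta-2}$ \cite{sari}.

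Most work on BHDE with the GO cut-off lets the equation of state vary. Oliveros et al.\ \cite{osa} and Chen et al.\ \cite{chen} found $\Delta$ compatible with zero. Luciano et al.\ \cite{luc}, who also modify the Friedmann equation, obtained fits comparable to $\Lambda$CDM. For the mathematically equivalent Tsallis model, Ref.~\cite{ibarbo} observed that suppressing dark energy in the radiation era calls for $\alpha\simeq2\beta$, while suppressing it in the matter era calls for $2\alpha\simeq3\beta$. The same two ratios will appear below. Conditional violations of the generalized second law (GSL) with Barrow entropy were reported in \cite{sb,mamon}, and Ref.~\cite{cruz} used the GSL to select among entropy--area relations.

Nandhida Krishnan and Mathew \cite{km} proposed instead to treat BHDE as a vacuum, with $\omega_\Lambda=-1$. The Ricci and Tsallis versions are studied in \cite{george,dm}. With an interaction $Q=3bH\rho_m$ of constant $b$, Ref.~\cite{km} derived a Hubble parameter and estimated $\Delta=0.063\pm0.029$. It checked the GSL, entropy maximization and linear stability at the best-fit point, and attributed the validity of the GSL to the smallness of $\Delta$. That derivation uses the holographic relation only at $a=1$. It is familiar from decaying vacuum cosmology, however, that a law for $\rho_\Lambda$ already determines the energy exchange. Two boundary cases have been treated in this way. For $\Delta=0$ there is no transition to acceleration without an added constant \cite{george}. For $\beta=0$ the model is $\rho_\Lambda\propto H^{2-\Delta}$, whose solution and horizon thermodynamics are known \cite{bc,komatsu}.

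In the present work we treat the general case, with the holographic relation holding at all times. We solve the model of \cite{km} exactly, find precisely which parameters allow a complete history containing radiation, and bound the expansion rate of all such histories at once. To our knowledge these results are new. We also prove the thermodynamic and stability properties for the whole family rather than at one point. The treatment is analytic throughout. The numbers quoted come from inserting published measurements into closed formulas, and no fit is performed.

Section 2 gives the exact solution and Section 3 adds radiation. Section 4 derives the bound on $H(z)$ and compares it with observation. Sections 5 and 6 deal with the cosmological and statefinder parameters, Section 7 with thermodynamics and Section 8 with global stability. Section 9 concludes.

\section{Self-consistent Barrow Holographic Vacuum}

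We work in a flat FLRW universe with $\hbar=c=k_B=8\pi G=1$. A prime denotes $d/dx$, where $x=\ln a$ and $a=1$ today. The universe contains pressureless matter, the holographic vacuum and separately conserved radiation, so that
\begin{gather}
3H^2=\rho_m+\rho_r+\rho_\Lambda,\qquad \rho_\Lambda=3(\alpha H^2+\beta\dot H)^{\frac{2-\Delta}{2}},\label{model}\\
\rho_\Lambda'=-3b\rho_m,\qquad \rho_m'=-3(1-b)\rho_m,\qquad \rho_r'=-4\rho_r.\label{cons}
\end{gather}
Here $b=Q/(3H\rho_m)$ is an unknown function of $x$, so no form of the interaction is assumed. We require $H$, $\rho_m$ and $\alpha H^2+\beta\dot H$ to be positive. We take $\alpha>0$, without which there is no de Sitter solution, and allow any real $\beta$. We allow $0<\Delta<2$, which also covers Tsallis exponents between 1 and 2. Throughout, $\Omega_i=\rho_i/(3H^2)$.

Introduce the constants
\begin{equation}
\delta=\frac{\Delta}{2-\Delta},\quad n=1+\delta,\quad \epsilon=1-\frac{3\beta}{2\alpha},\quad \eta=1-\frac{2\beta}{\alpha}=\frac{4\epsilon-1}{3},\quad H_*^2=\alpha^{1/\delta},
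\end{equation}
and the variables
\begin{equation}
y=\frac{\rho_\Lambda}{3H_*^2},\quad \mu=\frac{\rho_m}{3H_*^2},\quad \chi=\frac{\rho_r}{3H_*^2},\quad \xi=\frac{\rho_m}{\rho_\Lambda},\quad k=\frac{\rho_r}{\rho_m}.
\end{equation}
The Friedmann and conservation equations give $\dot H=-\rho_m/2-2\rho_r/3$. Hence $\alpha H^2+\beta\dot H=\alpha H_*^2(y+\epsilon\mu+\eta\chi)$. Since $n=2/(2-\Delta)$, the holographic relation becomes the algebraic constraint
\begin{equation}
y^n-y=\epsilon\mu+\eta\chi.\label{con}
\end{equation}
Differentiating it and using Eq.~(\ref{cons}), we obtain
\begin{equation}
bD=\epsilon+\tfrac43\eta k,\qquad D\equiv ny^\delta-1+\epsilon=\delta+\epsilon+n\xi(\epsilon+\eta k),\label{b}
\end{equation}
so the coupling is determined by the densities. Equation (\ref{cons}) also gives
\begin{equation}
\xi'=-3\xi\,[1-b(1+\xi)],\qquad k'=-(1+3b)k.\label{xik}
\end{equation}

Consider first $\rho_r=0$, which is the setting of \cite{km}, and suppose that $b$ is constant. If $\epsilon\ne0$, then $bD=\epsilon$ makes $b$ nonzero and $D$ constant. But constant $D$ means constant $y$, and hence $b=0$, a contradiction. If $\epsilon=0$, Eq.~(\ref{con}) gives $y=1$ and $b=0$. Thus \emph{a constant coupling is possible only for $b=0$ and $2\alpha=3\beta$.} The Hubble parameter of \cite{km},
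\begin{equation}
\frac{H^2}{H_0^2}=\frac{\Omega_{m0}}{1-b}a^{-3(1-b)}-\frac{\Gamma_1}{3}a^{-3}+\Gamma_2,
\end{equation}
therefore cannot solve Eqs.~(\ref{model})--(\ref{cons}) in any other case. It was obtained from a differentiated equation, and the first-order relation $(H^2)'=-\rho_m$ requires $\Gamma_1=0$. Moreover, once $H(1)=H_0$ is imposed, $\alpha$, $\beta$ and $\Delta$ enter it only through $\Gamma_1$. A fit of this expression cannot determine $\Delta$ separately.

We now solve the full system when $\eta\chi=0$, that is, when radiation is absent or $\alpha=2\beta$. Equation (\ref{con}) then reads $y^\delta=1+\epsilon\xi$. For $\epsilon<0$ this gives $y<1$ and $\xi<1/|\epsilon|$, so the densities are bounded and there is no big bang. We therefore take $\epsilon\ge0$. Substituting $b=\epsilon/D$ in Eq.~(\ref{xik}) gives $D\xi'=-3\delta\xi(1+\epsilon\xi)$, or
\begin{equation}
\left[\frac{\delta+\epsilon}{\xi}+\frac{\epsilon(1-\epsilon)}{1+\epsilon\xi}\right]\xi'=-3\delta.
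\end{equation}
With $\xi_0=\Omega_{m0}/\Omega_{\Lambda0}$, the general solution is
\begin{align}
a^{-3}&=\left(\frac{\xi}{\xi_0}\right)^{1+\epsilon/\delta}\left(\frac{1+\epsilon\xi}{1+\epsilon\xi_0}\right)^{(1-\epsilon)/\delta},\label{sola}\\
\frac{H^2}{H_0^2}&=\Omega_{\Lambda0}(1+\xi)\left(\frac{1+\epsilon\xi}{1+\epsilon\xi_0}\right)^{1/\delta}+\Omega_{r0}a^{-4},\qquad b=\frac{\epsilon}{\delta+\epsilon+n\epsilon\xi},\label{solH}
\end{align}
where $\alpha=(H_0^2\Omega_{\Lambda0})^\delta/(1+\epsilon\xi_0)$. As a check, $y=(1+\epsilon\xi)^{1/\delta}$ and $\mu=\xi y$ satisfy Eq.~(\ref{con}) identically. They also give $y'=-3\epsilon\mu/D$ and $(\mu+y)'=-3\mu[\delta(1+\epsilon\xi)+\epsilon(1+\xi)]/D=-3\mu$, as required.

As $a$ runs from $0$ to $\infty$, $\xi$ falls monotonically from $\infty$ to $0$ and $H$ tends to $H_*$. Without radiation, $\epsilon=0$ gives exactly $\Lambda$CDM for every $\Delta$. The value $\epsilon=1$ gives the known solution $(H/H_0)^\Delta=\Omega_{\Lambda0}+\Omega_{m0}a^{-3\Delta/2}$ \cite{bc,komatsu}.

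\section{Inclusion of Radiation}

Let $\chi=\chi_0a^{-4}$ with $\chi_0>0$. We call a solution a \emph{complete history} if it exists, with positive densities, for all $0<a<\infty$. The total dark density $U=\mu+y$ obeys $U'=-3\mu$, that is,
\begin{equation}
(a^3U)'=3a^3y>0.\label{U}
\end{equation}
A complete history therefore satisfies
\begin{equation}
U\le U_0a^{-3}\quad(a\le1),\qquad 3\int_{-\infty}^0a^3y\,dx\le U_0.\label{budget}
\end{equation}
The first inequality and Eq.~(\ref{con}) give $y^n=\eta\chi_0a^{-4}+O(a^{-3})$ as $a\to0$. This is impossible for $\eta<0$. For $\eta>0$ it gives, since $4/n=4-2\Delta$,
\begin{equation}
a^3y\sim(\eta\chi_0)^{1/n}a^{\theta},\qquad\theta=2\Delta-1.\label{theta}
\end{equation}
The integral in Eq.~(\ref{budget}) then converges only if $\Delta>1/2$. So it is necessary that $\eta=0$, or that $\eta>0$ and $\Delta>1/2$.

We next show that these conditions are sufficient, and that the early matter content $M=\lim_{a\to0}a^3\mu$ can be prescribed. For $\eta=0$ we have $\epsilon=1/4$, and Eqs.~(\ref{sola})--(\ref{solH}) are complete histories. They have $M=\xi_0(1+\xi_0/4)^{1/\delta}(1+4/\xi_0)^{-1/(4\delta)}$, which increases from $0$ to $\infty$ with $\xi_0$.

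To handle $\eta>0$, note that whenever $\epsilon\ge0$ and $\eta\chi\ge0$, Eq.~(\ref{con}) has a single positive root $y$. This root satisfies $y\ge1$ and is a smooth increasing function of $Z=\epsilon\mu+\eta\chi$. In particular $D\ge\delta+\epsilon>0$ and $b\ge0$. The model reduces to
\begin{equation}
\mu'=-3\mu+\frac{3\epsilon\mu+4\eta\chi}{D},\qquad\chi'=-4\chi.\label{sys}
\end{equation}
Conversely, differentiating Eq.~(\ref{con}) along a solution of Eq.~(\ref{sys}) returns $y'=-3b\mu$. Towards the future, $a^3\mu$ does not decrease and $U$ decreases, so the solution exists for all later times. Towards the past, Eq.~(\ref{U}) prevents a blow-up at any $a>0$. A solution can thus fail to be complete only by reaching $\mu=0$.

Now let $\eta>0$ and $\theta>0$, and fix $m>0$. Start the solution at some $a_i<1$ with $a_i^3U=m$. For small $a_i$ this is possible with $\mu>0$, because the value of $a_i^3U$ at $\mu=0$ is $O(a_i^\theta)$. If $y\ge2^{1/\delta}$ then $y^n\ge2y$ and so $y^n\le2Z$. In all cases, therefore, $y\le2^{1/\delta}+(2Z)^{1/n}$. For $a\le a_i$, and as long as $\mu>0$, we have $\mu\le ma^{-3}\le ma^{-4}$. Hence
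\begin{equation}
a^3y\le Ka^\theta,\qquad K=2^{1/\delta}+[2(\epsilon m+\eta\chi_0)]^{1/n}.
\end{equation}
Integrating Eq.~(\ref{U}),
\begin{equation}
m\ \ge\ a^3\mu=m-3\int_x^{x_i}a^3y\,dx-a^3y\ \ge\ m-K\left(1+\frac3\theta\right)a_i^\theta.
\end{equation}
As $K$ does not depend on $a_i$, the right side is positive for small $a_i$. The solution is then complete, and its $M$ can be made as close to $m$ as we wish.

For uniqueness, let $W=U_1-U_2$ be the difference of two complete histories with the same $\chi_0$. Write Eq.~(\ref{con}) as $y^n-(1-\epsilon)y=\epsilon U+\eta\chi$. The mean value theorem gives $y_1-y_2=\epsilon W/D(\bar y)$ for some $\bar y$ between $y_1$ and $y_2$. Thus
\begin{equation}
(a^3W)'=\frac{3\epsilon}{D(\bar y)}\,a^3W,\qquad D(\bar y)\ge\delta\bar y^{\delta}\ge\delta(\eta\chi_0)^{\Delta/2}a^{-2\Delta}.
\end{equation}
The coefficient $3\epsilon/D$ is integrable over $x<0$, with a bound independent of the two histories. So $M_1-M_2$ equals the present value of $W$ times a factor lying between two fixed positive constants. Hence $M$ is a continuous and strictly increasing function of $U_0$. Solutions cannot cross, so the values of $U_0$ giving complete histories form a half-line. The range of $M$ is then an interval that comes arbitrarily close to every positive number, and so it contains them all. We have proved the following classification.

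\medskip
\noindent\emph{For $0<\Delta<2$, a complete history with radiation exists if and only if}
\begin{equation}
\alpha=2\beta,\qquad\text{or}\qquad\alpha>2\beta\ \text{ and }\ \Delta>\tfrac12.\label{class}
\end{equation}
\emph{In either case there is exactly one complete history for each $\chi_0>0$ and each $M>0$.}
\medskip

The best fit of \cite{km}, with $\alpha/\beta\simeq4.9$ and $\Delta=0.063$, lies outside this set. So does the $\Lambda$CDM-like case $2\alpha=3\beta$. For that case and $\Delta\le1$, Eq.~(\ref{con}) gives $\chi=3(y-y^n)\le3/4$, so the radiation density can never even reach the de Sitter value $3H_*^2$.

The necessity argument extends to $\rho_\Lambda\propto S(L)/L^4$ with any positive non-decreasing entropy $S$. Positivity of $L^{-2}$ again requires $\alpha\ge2\beta$. For $\alpha>2\beta$, $L/a^2$ tends to a positive constant as $a\to0$, and Eq.~(\ref{budget}) requires $\int_0S(L)L^{-7/2}dL<\infty$. This fails for every entropy that reduces to the area law at small area, such as the R\'enyi and Kaniadakis entropies. For these only the Ricci cut-off can give a complete history.

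\section{Confronting the Model with Observational Data}

All complete histories can be tested together, because their coupling cannot be small. They have $\eta\ge0$ and $\epsilon\ge1/4$. Put $\hat\epsilon=\epsilon+\eta k\ge1/4$. Equation (\ref{b}) gives $b\ge\hat\epsilon/(\delta+\hat\epsilon+n\xi\hat\epsilon)=1/(1+\delta/\hat\epsilon+n\xi)$. Hence, for any constant $\bar\delta\ge\delta$,
\begin{equation}
b\ \ge\ \frac{1}{1+4\bar\delta+(1+\bar\delta)\xi},\label{bmin}
\end{equation}
with equality when $\alpha=2\beta$ and $\bar\delta=\delta$. Write $\rho_d=\rho_m+\rho_\Lambda$ and define
\begin{equation}
F(\xi)=\left(1+\frac1\xi\right)\left(1+\frac4\xi\right)^{\frac1{4\bar\delta}},\qquad
\Phi(\xi)=\xi^{1+\frac1{4\bar\delta}}(\xi+4)^{\frac3{4\bar\delta}}.
\end{equation}
On $0<\xi<\infty$, $F$ decreases from $\infty$ to $1$ and $\Phi$ increases from $0$ to $\infty$. Their derivatives are related by
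\begin{equation}
\frac{d\ln\Phi}{d\xi}=-(1+\xi)\frac{d\ln F}{d\xi}=\frac{1+4\bar\delta+(1+\bar\delta)\xi}{\bar\delta\,\xi(\xi+4)}.\label{FPhi}
\end{equation}
Now consider the quantity
\begin{equation}
I=\frac{a^3\rho_d}{F(\xi)}=a^3\rho_m\left(1+\frac4\xi\right)^{-\frac1{4\bar\delta}}.
\end{equation}
By Eqs.~(\ref{cons}), (\ref{xik}) and (\ref{bmin}), it never decreases:
\begin{equation}
(\ln I)'=3b+\frac{\xi'}{\bar\delta\,\xi(\xi+4)}=\frac{3\{b\,[1+4\bar\delta+(1+\bar\delta)\xi]-1\}}{\bar\delta(\xi+4)}\ge0.\label{I}
\end{equation}

Choose an early epoch $a_1<1$ and a constant $I_1$ with $0<I_1\le I(a_1)$. For $a\ge a_1$, define $\hat\xi(a)$ by $F(\hat\xi)=a^3\rho_d/I_1$. Equation (\ref{I}) shows that the right side is at least $F(\xi)$, so $\hat\xi$ exists and $\hat\xi\le\xi$. Equation (\ref{U}) gives $[\ln F(\hat\xi)]'=3/(1+\xi)$. By Eq.~(\ref{FPhi}),
\begin{equation}
[\ln\Phi(\hat\xi)]'=-3\,\frac{1+\hat\xi}{1+\xi}\ge-3.
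\end{equation}
Integrating from $a$ to $1$ gives $\Phi(\hat\xi)\le a^{-3}\Phi(\hat\xi_0)$. Since $F$ is decreasing, we reach the following bound.

\medskip
\noindent\emph{Every complete history with $\delta\le\bar\delta$ satisfies, for $a_1\le a=1/(1+z)\le1$,}
\begin{equation}
3H^2(z)\ \ge\ \rho_r+I_1(1+z)^3F(\xi_z),\qquad \Phi(\xi_z)=(1+z)^3\Phi(\hat\xi_0),\qquad F(\hat\xi_0)=\frac{\rho_{d0}}{I_1}.\label{Hbound}
\end{equation}
\emph{The bound is sharp. Equality holds at every $z$ when $\alpha=2\beta$, $\delta=\bar\delta$ and $I_1=I(a_1)$.}
\medskip

To apply it, we take $a_1$ at recombination. We quote $H$ in km s$^{-1}$Mpc$^{-1}$, write $H_0=100h$, and measure densities in units of the critical density for $h=1$. We assume standard recombination, with the vacuum density at most one per cent of the matter density, $\xi(a_1)\ge100$. The CMB then gives $a_1^3\rho_m=0.1421\pm0.0012$ and a sound horizon $r_d\simeq147.4$ Mpc, independently of the late expansion (see \cite{ll,desi}; the values used are listed in \cite{chen}). We use the $2\sigma$ lower value $0.1396$.

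The whole Barrow range $\Delta\le1$ is covered by $\bar\delta=1$, for which $\Phi^4=\xi^5(\xi+4)^3$. We may take $I_1=0.138<0.1396/1.04^{1/4}$. For $h\ge0.65$ and $\rho_{r0}<10^{-4}$,
\begin{equation}
F(\hat\xi_0)>3.06>2\cdot5^{1/4}=F(1),
\end{equation}
so $\hat\xi_0<1$. At $z=2.33$ this gives
\begin{equation}
\Phi(\xi_z)^4<125\,(3.33)^{12}<2.33\times10^8<10^5\cdot14^3=\Phi(10)^4.
\end{equation}
Hence $\xi_z<10$ and $F(\xi_z)>1.1\times1.4^{1/4}>1.1965$. Equation (\ref{Hbound}) yields
\begin{equation}
H(2.33)>100\sqrt{0.138\times3.33^3\times1.1965}>246.9.\label{num}
\end{equation}
The DESI DR2 Lyman-$\alpha$ result $c/(Hr_d)=8.632\pm0.101$ \cite{desi} corresponds to $H(2.33)=235.6\pm2.8$. The lower limit (\ref{num}) exceeds this by about four standard deviations, for all $\alpha$, $\beta$ and $0<\Delta\le1$.

Small values of $\Delta$ fail even without the Lyman-$\alpha$ measurement. Equation (\ref{I}) gives $h^2>I_1F(\xi_0)$, and the deceleration parameter is $q=\Omega_m/2+\Omega_r-\Omega_\Lambda$. Acceleration today thus needs $\xi_0<2$. If $\Delta\le2/5$, we may take $\bar\delta=1/4$ and $I_1=0.134<0.1396/1.04$. Then $F(2)=9/2$ and $h>0.77$. So \emph{for $H_0\le77$, present acceleration requires $\Delta>2/5$.} Similarly, $q_0\le-1/2$ implies $\xi_0\le1/2$. With $\bar\delta=1$ we have $F(1/2)=3\sqrt3$, so no Barrow index gives such a $q_0$ unless $H_0>84$.

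These limits do not depend on extrapolating the model to $a=0$. Their derivation used only $\eta\ge0$, and a negative $\eta$ must be tiny if there is a radiation era at all. Indeed, if $\eta<0$ then $\epsilon<1$, and $y^n>0$ gives $|\eta|<(1-\Omega_r)/\Omega_r$ at every epoch. Validity of the model back to nucleosynthesis then forces $|\eta|<10^{-5}$. For $k\le1$, Eq.~(\ref{b}) with $\epsilon=(1+3\eta)/4$ gives
\begin{equation}
b\ge\frac{1-25|\eta|/3}{1+4\delta+n\xi}>0.
\end{equation}
The condition $k\le1$ holds at recombination and persists by Eq.~(\ref{xik}). Equation (\ref{bmin}) therefore holds for $a\ge a_1$ whenever $1+\bar\delta\ge(1+\delta)/(1-25|\eta|/3)$. This raises $\bar\delta$ by less than $2\times10^{-4}$, too little to change the limits quoted.

\section{Evolution of Cosmological Parameters}

For the matter--vacuum universe, Eqs.~(\ref{sola})--(\ref{solH}) give the usual diagnostics explicitly. The deceleration parameter is $q=(\xi-2)/[2(1+\xi)]$. It falls monotonically from $1/2$ to $-1$, and the single transition to acceleration occurs at
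\begin{equation}
(1+z_T)^3=\left(\frac2{\xi_0}\right)^{1+\epsilon/\delta}\left(\frac{1+2\epsilon}{1+\epsilon\xi_0}\right)^{(1-\epsilon)/\delta}.
\end{equation}
Any $\Delta>0$ thus produces the transition that is missing at $\Delta=0$, without an additive constant. The curvature scalar $R=\rho_m+4\rho_\Lambda$ diverges as $a\to0$. The time elapsed since this singularity is
\begin{equation}
t_0=\frac1{3\delta H_*}\int_{\xi_0}^\infty\frac{(\delta+\epsilon+n\epsilon\xi)\,d\xi}{\xi\,(1+\xi)^{1/2}(1+\epsilon\xi)^{1+1/(2\delta)}},
\end{equation}
which is finite because the integrand is $O(\xi^{-3/2})$.

For $\epsilon>0$, vacuum decay increases the comoving mass by the factor
\begin{equation}
\frac{a^3\mu}{M}=\left(1+\frac1{\epsilon\xi}\right)^{\epsilon/\delta}.
\end{equation}
For the Ricci cut-off with $\Omega_{m0}=0.3$, its present value is $(31/3)^{1/4}\simeq1.79$ at $\Delta=1$, and it diverges as $\Delta\to0$. This production of matter is the physical origin of the limits in Section 4.

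\section{Statefinder Analysis}

The statefinder parameters are $r=\dddot a/(aH^3)$ and $s=(r-1)/[3(q-1/2)]$, with $\{r,s\}=\{1,0\}$ for $\Lambda$CDM \cite{sahni}. From Eqs.~(\ref{model}) and (\ref{cons}),
\begin{equation}
r=1+\frac{(H^2)''+3(H^2)'}{2H^2}=1+2\Omega_r-\frac92b\,\Omega_m.
\end{equation}
Without radiation, $s=b\xi$. Every exact solution with $\epsilon>0$ then stays in the quintessence region $r<1$, $s>0$, and ends at the $\Lambda$CDM point.

For a complete history with radiation and $\Delta\le1$, Eq.~(\ref{bmin}) gives
\begin{equation}
b\ge\frac{\Omega_\Lambda}{5\Omega_\Lambda+2\Omega_m},\qquad r\le1+2\Omega_r-\frac{9\,\Omega_m\Omega_\Lambda}{2(5\Omega_\Lambda+2\Omega_m)},
\end{equation}
with equality for $\alpha=2\beta$ and $\Delta=1$. \emph{No choice of parameters in the Barrow range brings such a history arbitrarily close to $\Lambda$CDM.} At $\Omega_{m0}=0.281$ the bounds are $b_0>0.17$ and $r_0<0.79$. The values reported in \cite{km} are $b=0.026\pm0.030$ and $r_0=0.968$.

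\section{Thermodynamics of the Barrow Holographic Vacuum}

This section and the next apply to all complete histories, and to all matter--vacuum solutions with $\epsilon\ge0$. In both cases $b\ge0$. An approach to equilibrium requires $\dot S_{tot}\ge0$ always and $\ddot S_{tot}<0$ at late times \cite{pavon}. We follow the prescription of \cite{km}. The horizon carries the Barrow entropy, and the fluid inside it carries $(\rho+p)V/T$, with $V=4\pi/(3H^3)$ and $T=H/(2\pi)$. In terms of the Bekenstein--Hawking entropy $\sigma=8\pi^2/H^2$,
\begin{equation}
S_{tot}=\sigma^{1+\Delta/2}+\gamma\sigma,\qquad\gamma=\Omega_m+\tfrac43\Omega_r=\tfrac23(1+q).
\end{equation}
The conservation equations give
\begin{equation}
\sigma'=3\gamma\sigma,\qquad\gamma'=3\gamma(\gamma-1-c_a^2),\qquad c_a^2=\frac{4k/9-b}{1+4k/3}.
\end{equation}
It follows that
\begin{equation}
S_{tot}'=3\gamma\sigma B,\qquad B=\left(1+\frac\Delta2\right)\sigma^{\Delta/2}+2\gamma-1-c_a^2.\label{dS}
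\end{equation}

Since $b\ge0$, we have $c_a^2<1/3$ in general and $c_a^2\le0$ without radiation. While $q\ge0$ we have $2\gamma\ge4/3$, and so $B>0$. Let $\sigma_T$ be the value of $\sigma$ when $q$ first vanishes. At all later times $\sigma>\sigma_T$. Hence \emph{the GSL holds throughout the evolution, provided that}
\begin{equation}
\left(1+\frac\Delta2\right)\sigma_T^{\Delta/2}\ \ge\ \begin{cases}1&\text{without radiation,}\\ 4/3&\text{with radiation.}\end{cases}\label{gsl}
\end{equation}
In the setting of \cite{km} this is true for every $\Delta$ once $\sigma_T\ge1$, that is, once the horizon exceeds the Planck area when acceleration begins. With radiation, the realistic value $\sigma_T>10^{120}$ covers every $\Delta\ge0.003$, and $\sigma_T\ge2$ is enough for $\Delta\ge2/5$. A small Barrow index is therefore not needed for the GSL.

For the second derivative we use the limits $\mu\to0$, $k\to0$ and $b\to\epsilon/(\delta+\epsilon)$, which are proved in the next section. They give $\gamma\to0$ and $\gamma'/\gamma\to-\nu$, where
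\begin{equation}
\nu=\frac{3\delta}{\delta+\epsilon}>0.
\end{equation}
The function $B$ is smooth in $(\mu,k)$ near the origin, and it has a positive limit under condition (\ref{gsl}). Since $\mu'$ and $k'$ tend to zero, so does $B'$. Therefore
\begin{equation}
\frac{S_{tot}''}{S_{tot}'}=\frac{\gamma'}{\gamma}+3\gamma+\frac{B'}{B}\longrightarrow-\nu.
\end{equation}
Both $S_{tot}''$ and $\ddot S_{tot}=H^2(S_{tot}''-\frac32\gamma S_{tot}')$ are thus negative at late times. The entropy rises to the finite limit $(8\pi^2/H_*^2)^{1+\Delta/2}$.

\section{Global Dynamical System Analysis}

Equation (\ref{sys}) is an autonomous system that incorporates both the Friedmann and the holographic constraints. Its phase space is the quadrant $\mu,\chi\ge0$ when $\eta\ge0$, and the half-line $\chi=0$ for the matter--vacuum universe. The origin is the de Sitter state $H=H_*$. The Jacobian there is
\begin{equation}
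\begin{bmatrix}-\nu&4\eta/(\delta+\epsilon)\\0&-4\end{bmatrix},
\end{equation}
with eigenvalues $-\nu$ and $-4$. The de Sitter state is therefore locally stable for all these parameters.

The attraction is also global. Section 3 showed that every solution with $\mu>0$ exists for all later times. As $b\ge0$, Eq.~(\ref{xik}) gives $k=O(a^{-1})$. As $D\ge\delta+\epsilon$, Eq.~(\ref{b}) gives
\begin{equation}
(\ln\mu)'=-3(1-b)\le-\nu+\frac{4\eta k}{\delta+\epsilon}.
\end{equation}
The last term is integrable over $x>0$, so $\mu=O(a^{-\nu})$. Then $D=\delta+\epsilon+O(a^{-\nu})$ and
\begin{equation}
b=\frac{\epsilon}{\delta+\epsilon}+O(a^{-\nu})+O(a^{-1}).
\end{equation}
These corrections are integrable in $x$, so $a^\nu\mu$ tends to a positive constant. Thus \emph{every such solution ends in the same de Sitter state, with $\rho_m\propto a^{-\nu}$ asymptotically.} For complete histories with $\Delta\le1$ we have $\nu\le12/5$, compared with $\nu=3$ in $\Lambda$CDM.

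\section{Conclusion}

When BHDE with the GO cut-off is treated as a vacuum, the holographic relation fixes its interaction with matter. We solved the resulting matter--vacuum system exactly. For every $0<\Delta<2$ and $2\alpha\ge3\beta$, the universe passes from deceleration to a globally attracting de Sitter phase. It obeys the GSL and maximizes its entropy whenever the horizon exceeds the Planck area at the onset of acceleration. The properties that Ref.~\cite{km} found at one parameter point thus hold for a whole family of exact solutions.

Radiation restricts this family severely. A complete history exists precisely when $\alpha=2\beta$, or when $\alpha>2\beta$ and $\Delta>1/2$. In these histories the vacuum must decay at no less than a definite rate, and this gives the sharp bound (\ref{Hbound}) on the expansion rate. With standard recombination and $65\le H_0\le77$ km s$^{-1}$Mpc$^{-1}$, indices $\Delta\le2/5$ cannot give acceleration today. The remaining Barrow indices overshoot the measured $H(2.33)$ by about four standard deviations or more. This last statement compares a proved inequality with published measurements, and is not a joint likelihood analysis.

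Our results concern the homogeneous flat background, with the standard Friedmann equation and separately conserved radiation. They do not apply to BHDE with a varying equation of state. They also leave open the Tsallis range $1<\Delta<2$, where the minimum coupling (\ref{bmin}) tends to zero as $\Delta\to2$. There Eqs.~(\ref{sola})--(\ref{solH}) with $\alpha=2\beta$ give an exact expansion history that can be fitted to data.

\end{document}
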